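# Improving the Diameter of Graphs in the Plane and on Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar Diameter Improvement, posed by Dejter and Fellows in 1993, asks whether edges can be added to a graph so that the result is planar and has diameter at most $D$. Graph minor theory shows that a polynomial-time algorithm exists for each fixed $D$, but does not supply one. It has remained open whether the problem is NP-hard, and whether it can be solved in time $f(D)\cdot n^{O(1)}$ with $f$ computable.

We answer both questions affirmatively. The algorithm takes linear time for fixed $D$ and works on every surface.

We single out a bounded set of special vertices and, cutting the surface as Colin de Verdière, Magnard, and Mohar do for embeddings in 2-complexes, reduce to an extension problem in a disk. There we reroute the new edges until a bounded number of vertices covers all those that jump over a given small separator.

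## 1 Introduction

**Completion problems.** In a completion problem, one adds edges to a graph in order to gain some property while staying within a prescribed class. A classical example is *Planar Diameter Improvement*, due to Dejter and Fellows [8]: does a graph $G$ have a planar supergraph of diameter at most $D$? The number of new edges is not limited.

For fixed $D$, the positive instances are closed under minors. The theory of Robertson and Seymour therefore yields a polynomial-time algorithm for each $D$, but this algorithm depends on an unknown list of excluded minors. The problem has become a textbook example of nonconstructive tractability [7, 9]. Two questions have persisted [4, 15, 17, 20]. Is there an algorithm with running time $f(D)\cdot n^{O(1)}$ for a computable $f$? Is the problem NP-hard when $D$ is part of the input?

Several partial answers are known. De Oliveira Oliveira [20] solves the problem for connected graphs of maximum degree $\Delta$ in time $f(D)\cdot 2^{O(\Delta D)}\cdot n^{O(D)}$. Lokshtanov, de Oliveira Oliveira, and Saurabh [17] solve the variant with a prescribed embedding in time $f(D)\cdot n^{O(D)}$. Golovach, Requilé, and Thilikos [15] limit the number of new edges, in total or per face. They prove that these budgeted variants are NP-complete, and fixed-parameter tractable in $D$ and the budget together. The outerplanar analogue is polynomial-time solvable, by Cohen et al. [4]. We are not aware of later progress on the two questions.

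**Our results.** We study the following problem, of which Planar Diameter Improvement is the case $g=0$.

> $\mathrm{Improve}(n,g,D)$:
> **Input:** A graph $G$ with $n$ vertices and edges, a surface $\Sigma$ of Euler genus $g$, and an integer $D\ge1$.
> **Question:** Is $G$ a spanning subgraph of a graph that embeds in $\Sigma$ and has diameter at most $D$?

Such a supergraph is a ***solution***.

**Theorem 1.1.** *Planar Diameter Improvement is NP-complete, even for 3-connected planar graphs whose faces have length at most four.*

**Theorem 1.2.** *The problem $\mathrm{Improve}(n,g,D)$ can be decided in time $f(g,D)\cdot n$, where $f$ is computable. A solution, if one exists, can be found in time $f(g,D)\cdot n^3$.*

A 3-connected planar graph has a unique embedding, so Theorem 1.1 also settles the hardness of the variant with a prescribed embedding. Theorem 1.2 covers that variant only when the embedding is unique. Our function $f$ is very large, and we do not optimize it.

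**Why is bounded treewidth not enough?** Positive instances have bounded treewidth. However, the new edges need not respect a tree decomposition of $G$. Arbitrarily many of them may jump over a small separator, and Courcelle's theorem cannot quantify over them. For some planar completion problems, a bounded number of new edges suffices [2]. This fails here, already for edgeless graphs. What we bound instead is the number of vertices needed to cover the jumping edges.

**Strategy of the proof and organization of the paper.** Our cutting step for surfaces of positive genus follows the algorithm of Colin de Verdière, Magnard, and Mohar [6] for embedding graphs into 2-complexes (see [5] for a later, faster algorithm). They first fix the few vertices that lie at singular points. They then cut the surface into disks along paths, each made of one added edge and two paths of a rooted spanning forest. What remains is an extension problem relative to the fixed part.

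Our problem has no singular points, but Section 3 shows that every solution has a few *hubs* that can play their role: only distances to hubs matter. Section 4 cuts the surface into a disk. Section 5 reduces to the case where a given separator leaves few components, and Section 6 reroutes the edges between these components. Section 7 turns this structure into a replacement rule. Section 8 proves both theorems.

## 2 Preliminaries

### 2.1 Graphs, surfaces, and distances

Surfaces are compact, connected, and without boundary; see [19] for background. Input graphs are simple. Intermediate graphs may have loops and parallel edges, which affect neither distances nor embeddability. We write $d_H$, or just $d$, for the distance in $H$. A vertex set ***covers*** a set of edges if it contains an endpoint of each of them.

Let $X\subseteq V(H')\subseteq V(H)$. We write $H'\preceq_X H$ if
$$d_{H'}(v,x)\le d_H(v,x)\quad\text{for all } v\in V(H') \text{ and } x\in X \text{ with } d_H(v,x)\le D.$$
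This relation is transitive.

Given a vertex set $Z$, a vertex $y\in Z$ is ***best for $x$*** if it minimizes $d(\cdot,x)$ over $Z$. The next lemma is the usual exchange argument behind the Monge property of planar distances [13].

**Lemma 2.1.** *Let $y\in Z$ be best for $x$, and let $y'\in Z$ be best for $x'$. If a shortest $y$–$x$ path meets a shortest $y'$–$x'$ path, then $y$ is also best for $x'$.*

*Proof.* Let $z$ be a common vertex. We have $d(y,z)+d(z,x)=d(y,x)\le d(y',x)\le d(y',z)+d(z,x)$, so $d(y,z)\le d(y',z)$. Hence $d(y,x')\le d(y',z)+d(z,x')=d(y',x')$. ∎

### 2.2 Known results

We use the following facts.

- **(F1)** A graph of Euler genus at most $g$ and diameter at most $D$ has treewidth at most $(2g+3)D$ [10].
- **(F2)** The vertices of a graph of treewidth at most $t$ can be ordered so that, for each $v$, at most $\binom{D+t}{t}$ vertices $z$ are the minimum of some $v$–$z$ path of length at most $D$ [16].
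- **(F3)** Let $H$ be cellularly embedded in a surface of Euler genus $g$, and let $F$ be a spanning tree of $H$. There are $g$ edges whose union with $F$ has a single face, which is a disk [11].
- **(F4)** From $\Sigma$ and $D$, one can compute a monadic second-order (MSO) sentence stating that a graph embeds in $\Sigma$ and has diameter at most $D$. This holds because the excluded minors of $\Sigma$ are computable [1].
- **(F5)** Consider graphs in which some vertices carry distinct labels from a fixed finite set. The number of their MSO types of quantifier rank $\rho$ has a computable bound, and the type of a given graph is computable. If two graphs are glued along equally labelled vertices, their types determine the type of the result [18].

We also use the sunflower lemma of Erdős and Rado [7]. Every large enough family of distinct sets of size at most $s$ contains $p$ sets whose pairwise intersections all coincide, and the threshold is computable from $s$ and $p$.

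## 3 Reduction to distances from a few hubs

**Proposition 3.1.** *Every solution $H$ has a vertex set $X$, of size bounded by a computable function of $g$ and $D$, such that for all vertices $u,v$ some $x\in X$ satisfies $d(u,x)+d(x,v)\le D$.*

We call the vertices of $X$ ***hubs***. Every graph $H'\preceq_X H$ on the same vertex set has diameter at most $D$, and this remains true if we enlarge $X$. The greedy argument below is in the spirit of Fabiański et al. [12].

*Proof.* By (F1) and (F2), each vertex $v$ has a set $W(v)$ of at most $w$ vertices, with $w$ computable from $g$ and $D$, such that $W(u)\cap W(v)$ contains a vertex of every shortest $u$–$v$ path. Indeed, the minimum vertex of the path qualifies.

Say that $X$ *serves* $(u,v)$ if some $x\in X$ satisfies the required inequality. Start with $X=\emptyset$. As long as some pair $(u_i,v_i)$ is not served, add $Y_i=W(u_i)\cup W(v_i)$ to $X$. The set $Y_i$ serves $(u_i,v_i)$, so the sets $Y_i$ are distinct.

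Suppose that there are enough steps to obtain a sunflower of more than $(D+1)^{2w}$ sets $Y_i$, with common intersection $Z$. Two of its members, with indices $i<j$, satisfy $d(u_i,z)=d(u_j,z)$ for all $z\in Z$. A shortest $u_i$–$v_j$ path contains a vertex $z\in Y_i\cap Y_j=Z$. Then
$$d(u_j,z)+d(z,v_j)=d(u_i,v_j)\le D.$$
Since $z$ was added by step $i$, the pair $(u_j,v_j)$ was already served, a contradiction. ∎

## 4 Reduction to a disk

Given $G$ and $S\subseteq V(G)$, a ***link*** is an edge of a supergraph of $G$ whose endpoints lie in distinct components of $G-S$. Our main structural result is the following.

**Proposition 4.1.** *If $G$ has a solution and $|S|\le b$, then $G$ has a solution whose links are covered by $\eta(g,D,b)$ vertices, where $\eta$ is computable.*

A ***flat instance*** is a tuple $(G,H,S,X)$ such that:

- $H$ is a connected graph, embedded either in the sphere or in a closed disk whose boundary is a cycle of $H[S]$;
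- $G$ is a spanning subgraph of $H$;
- $S\subseteq X\subseteq V(H)$, and every vertex is within distance $D$ of $X$.

Another graph is embedded ***in the same space*** if it is embedded in that sphere, or in that disk with the same boundary cycle. Until the end of Section 6, ***bounded*** means bounded by a computable function of $D$ and $|X|$.

**Proposition 4.2.** *For every flat instance, there is a graph $H'\supseteq G$ on $V(H)$, embedded in the same space, such that $H'\preceq_X H$ and the links of $H'$ are covered by a bounded number of vertices.*

We postpone its proof and first deduce Proposition 4.1.

*Proof of Proposition 4.1.* Let $H$ be a solution embedded in $\Sigma$, and let $X$ consist of its hubs together with $S$. If $g=0$, then $(G,H,S,X)$ is flat, and Proposition 4.2 applies directly.

Assume $g>0$. Add edges to $H$ inside its faces until the embedding is cellular. Let $F$ be a breadth-first search tree; its depth is at most $D$. Let $C$ be the union of the $g$ edges given by (F3) and of the paths in $F$ from their endpoints to the root. Then $C$ has at most $g(2D+1)$ edges, and its only face is a disk.

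Cutting along $C$ yields a connected graph $H^\circ$ in a closed disk, bounded by a cycle of length $2|E(C)|$. Let $G^\circ$ be the spanning subgraph formed by the edges that come from $G$. Let $S^\circ$ consist of the boundary vertices and $S\setminus V(C)$, and let $X^\circ=S^\circ\cup(X\setminus V(C))$.

The instance $(G^\circ,H^\circ,S^\circ,X^\circ)$ is flat, and $|X^\circ|$ is bounded in terms of $g$, $D$, and $b$. Apply Proposition 4.2 and glue the boundary back. This gives a graph $H'\supseteq G$ on $V(G)$, embedded in $\Sigma$.

Take a path of length at most $D$ in $H$ from a vertex to $X$, and split it at the vertices of $C$. Each piece lifts to a path of $H^\circ$ ending in $X^\circ$, so it can be replaced in $H'$ by a walk that is no longer. Thus $H'\preceq_X H$, and $H'$ is a solution.

Finally, a link of $H'$ with no endpoint in $C$ joins distinct components of $G^\circ-S^\circ$. So $V(C)$ and the cover from Proposition 4.2 together cover all links. ∎

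## 5 Reduction to a bounded number of components

The graph $G-S$ may have many components. We show that almost all of them can be set aside and reinserted later at a few places.

**Proposition 5.1.** *Let $(G,H,S,X)$ be flat. There is a subgraph $G_0$, obtained from $G$ by deleting components of $G-S$ disjoint from $X$, and a graph $H_0\supseteq G_0$ on $V(G_0)$, embedded in the same space, with the following properties.*

1. *$G_0-S$ has a bounded number of components, and $H_0\preceq_X H$.*
2. *$H_0$ has a bounded set of vertices and edges, called **slots**, such that the following holds. Let $H_1\preceq_X H_0$ be a graph on $V(G_0)$, embedded in the same space and containing $G_0$ and the slots. Then $H_1$ extends to a graph $H'\supseteq G$ on $V(G)$, embedded in the same space, with $H'\preceq_X H$. Every link of $H'$ that is not in $H_1$ has an endpoint on a slot.*

### 5.1 Finding a component with two gates

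**Lemma 5.2.** *Let $t\ge1$ and $s=(2D+1)t$. In any graph, consider more than $|X|(s+1)^D$ disjoint connected vertex sets, each within distance $D$ of $X$. Then there is a vertex $h$ such that $t$ of these sets can be enlarged to disjoint connected sets, each avoiding $h$ and containing a neighbor of $h$.*

*Proof.* In each set, choose a vertex within distance $D$ of $X$. In a breadth-first search forest rooted at $X$, keep only the paths from the chosen vertices to the roots. This subforest has depth at most $D$ and more than $|X|(s+1)^D$ vertices. Hence some vertex $h$ has more than $s$ children in it.

We obtain $s+1$ disjoint paths, each going from a child of $h$ down to a chosen vertex, and each with at most $D$ vertices. Discard the path whose set contains $h$, if there is one.

Two of the remaining sets *conflict* if the path of one meets the other. Each path meets at most $D$ sets, so the conflict graph is $2D$-degenerate and has an independent set of size $t$. Enlarge each of these $t$ sets by its path. ∎

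Let $K$ be a connected vertex set disjoint from $X$. Two vertices $h,h'\notin K$, possibly equal, are ***gates*** of $K$ if they lie in the same component of $H-K$ and every path of length at most $D$ from $K$ to $X$ contains one of them.

**Lemma 5.3.** *There is a bounded number $N$ with the following property. In a planar graph $H$, among any $N$ disjoint connected sets that avoid $X$ and are within distance $D$ of $X$, one has gates.*

*Proof.* We apply Lemma 5.2 up to three times, choosing $N$ so that three sets remain at the end.

The first application gives a vertex $h$ and enlarged sets adjacent to it. If one of the corresponding original sets has no path of length at most $D$ to $X$ in $H-h$, then it has gates $h'=h$.

Otherwise, apply the lemma in $H-h$ to the enlarged sets. We obtain a vertex $h'$ and disjoint connected sets adjacent to both $h$ and $h'$. Suppose that one of the corresponding original sets, $K$, has no path of length at most $D$ to $X$ in $H-\{h,h'\}$. Then $h,h'$ are gates of $K$, since another enlarged set connects them outside $K$.

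Otherwise, a third application, in $H-\{h,h'\}$, gives three disjoint connected sets that avoid three distinct vertices and are adjacent to all of them. This is a $K_{3,3}$ minor, which is impossible. ∎

### 5.2 Detaching a component

**Lemma 5.4.** *Let $H$ be connected and planar, and let $K$ have gates. There are neighbors $p,q\notin K$ of $K$, possibly equal, and a planar graph $J$ on $K\cup\{p,q\}$ such that:*

1. *$J$ contains $H[K]$, all edges of $H$ between $K$ and $X$, and the edge $pq$ if $p\ne q$;*
2. *if $v\in K$, $x\in X$, and $d_H(v,x)\le D$, then $d_J(v,r)+d_H(r,x)\le d_H(v,x)$ for some $r\in\{p,q\}$.*

*Proof.* Let $U$ be the component of $H-K$ containing the gates $h,h'$. Let $Z$ be the set of vertices of $U$ with a neighbor in $K$. Let $A$ and $B$ be the sets of vertices of $Z$ that are best for $h$ and for $h'$, respectively.

Let $A^*$ be the union of all shortest paths from $A$ to $h$, and define $B^*$ likewise from $B$ and $h'$. Both are connected. They lie in $U$, because a path that leaves $U$ would reenter it at a better vertex of $Z$.

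If $A^*$ meets $B^*$, Lemma 2.1 gives a vertex of $A\cap B$. Call it $p=q$, and contract $U$ to it. Otherwise, choose $p\in A$ and $q\in B$. Extend $A^*$ and $B^*$ to a partition of $U$ into two connected sets, and contract these to $p$ and $q$, which become adjacent. In both cases, contract every other component of $H-K$ into an adjacent vertex of $K$. The result $J$ is a minor of $H$, hence planar.

For (1), a neighbor of $K$ in $X$ must be a gate. If it is $h$, then $A=\{h\}$ and $p=h$. If it is $h'$, then $q=h'$. So the edges from $K$ to $X$ are preserved.

For (2), a shortest $v$–$x$ path contains a gate, by symmetry $h$. Let $y\in Z$ be its first vertex in $U$. The part up to $y$ becomes a walk in $J$ from $v$ to $p$ or $q$.

- If $y\in A$, this walk ends at $p$, and $d_H(p,h)=d_H(y,h)$.
- If $y\notin A$, we reach $p$ with at most one more edge, and $d_H(p,h)\le d_H(y,h)-1$.

In both cases $d_J(v,p)+d_H(p,h)\le d_H(v,h)$, which gives (2). ∎

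*Proof of Proposition 5.1.* Repeat the following step while at least $N$ components of $G-S$ disjoint from $X$ remain. By Lemma 5.3, one of them, $K$, has gates in the current graph. Record the graph $J$ of Lemma 5.4, together with its *ports* $p,q$. Then contract $K$ into $p$.

This contraction can be carried out in the embedding. It increases no distance, keeps all edges of $G$ between the remaining vertices, and makes $p$ and $q$ equal or adjacent. If a port is later contracted into another vertex, we replace it by that vertex. Let $G_0$ and $H_0$ be what remains at the end. Property (1) holds.

In $H_0$, the two ports of each record are equal or adjacent. Their distances to $X$ are no larger than when the record was made, and ports belonging to $X$ have not changed.

Define the *profile* of a vertex $r$ as $(\min\{d_{H_0}(r,x),D+1\})_{x\in X}$. For each ordered pair of profiles that occurs as the ports of a record, choose one such pair of ports. The corresponding vertices and edges are the slots. There are at most $(D+2)^{2|X|}$ of them.

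Now let $H_1$ be as in (2). Attach each recorded graph $J$ by identifying its ports with the chosen pair having the same profiles. If $J$ has one port, use the first vertex of that pair. If $J$ has two ports and the slot is a single vertex, first contract $pq$ in $J$.

Each $J$ is planar and is attached at one vertex or along one edge. It can therefore be drawn next to its slot, inside the same space. A vertex of $X$ is determined by its profile, so Lemma 5.4(1) shows that the resulting graph $H'$ contains $G$. Lemma 5.4(2) and $H_1\preceq_X H_0\preceq_X H$ give $H'\preceq_X H$. Every added edge either lies within a component of $G-S$ or has an endpoint on a slot. ∎

## 6 Reduction to a bounded number of stars

There may still be many links between two of the remaining components. We replace them by a few stars.

**Lemma 6.1.** *Let $H$ be embedded in the sphere, and let $X\subseteq V(H)$. Let $\gamma$ be a simple arc that meets $H$ only by crossing the edges $a_1b_1,\dots,a_kb_k$, once each and in this order. Assume that the halves leading to the $a_i$ are all on the same side of $\gamma$, and that no $a_i$ equals a $b_j$.*

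*Then these edges can be replaced by edges of the form $a_ib_j$, drawn arbitrarily close to $\gamma$ and the old edges, so that the new graph $H'$ satisfies $H'\preceq_X H$ and a bounded number of vertices covers the new edges.*

*Proof.* Consider the replacements with $H'\preceq_X H$ whose edges again cross $\gamma$ as in the statement. A *run* is a sequence of consecutive crossing edges with a common endpoint. Choose a replacement whose edges can be split into as few runs as possible, and rename the resulting graph $H$. Put $\xi=|X|$ and $\beta=2\cdot4^\xi+3$. We show that there are fewer than $\beta^{2\xi(D+1)+1}$ runs, which proves the lemma. Suppose otherwise.

*Step 1: a homogeneous interval.* For an interval $I$ of runs, let $A(I)$ and $B(I)$ be the sets of its endpoints on the two sides. Define
$$\Phi(I)=\sum_{x\in X}\Big(\min\{d(A(I),x),D+1\}+\min\{d(B(I),x),D+1\}\Big).$$
No term decreases when we pass to a subinterval, and $0\le\Phi\le2\xi(D+1)$.

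Start with an interval of $\beta^{2\xi(D+1)+1}$ runs and split it into $\beta$ equal *blocks*. If some block has a larger value of $\Phi$, repeat inside that block. We end with an interval $I$ consisting of $\beta$ nonempty blocks, in each of which every term of $\Phi$ has the same value as in $I$.

From now on, "best" refers to $Z=A(I)\cup B(I)$. Let $X_A$ be the set of $x\in X$ with $d(Z,x)\le D$ for which some vertex of $A(I)$ is best. Define $X_B$ likewise. For each $x\in X_A$, every block has an endpoint in $A(I)$ that is best for $x$.

*Step 2: one vertex that is best for all of $X_A$.* We claim that, for any $x_1,\dots,x_j\in X_A$, any $4^{j-1}$ consecutive blocks have an endpoint in $A(I)$ that is best for all of $x_1,\dots,x_j$. The case $j=1$ is Step 1.

For the induction step, split $4^j$ consecutive blocks into four equal groups. In groups 1 and 3, choose such endpoints $y_1,y_3$ that are best for $x_1,\dots,x_j$. In groups 2 and 4, choose endpoints $y_2,y_4\in A(I)$ that are best for $x_{j+1}$. Let $P_1,P_3$ be shortest paths from $y_1,y_3$ to $x_1$, and let $P_2,P_4$ be shortest paths from $y_2,y_4$ to $x_{j+1}$.

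A shortest path from a best vertex contains no second vertex of $Z$, and thus no edge of $I$. So the four paths avoid a thin disk around the part of $\gamma$ crossed by $I$. The half-edges leading to $y_1,y_2,y_3,y_4$ leave this disk in that cyclic order. By the Jordan curve theorem, the connected graphs $P_1\cup P_3$ and $P_2\cup P_4$ meet. By Lemma 2.1, $y_1$ or $y_3$ is also best for $x_{j+1}$. This proves the claim, and the same holds for $X_B$.

*Step 3: rerouting.* By Step 2, the first $4^\xi$ blocks contain an edge $a_ib_i$ such that $a^*=a_i$ is best for all of $X_A$. The last $4^\xi$ blocks contain an edge $a_\ell b_\ell$ such that $b^*=b_\ell$ is best for all of $X_B$. Replace the edges numbered $i$ to $\ell$ by
$$a^*b_i,\ a^*b_{i+1},\ \dots,\ a^*b_\ell,\ a_{i+1}b^*,\ \dots,\ a_\ell b^*.$$
These edges can be drawn without crossings, following the old half-edges and crossing $\gamma$ in this order. At least three runs disappear and two are created.

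It remains to check that the new graph $H'$ satisfies $H'\preceq_X H$. Fix $x\in X$. We prove $d_{H'}(v,x)\le d(v,x)$ by induction on $d(v,x)\le D$. Let $vu$ be the first edge of a shortest $v$–$x$ path in $H$. If this edge is still present, apply the induction hypothesis to $u$. Otherwise, by symmetry, assume $v\in A(I)$ and $u\in B(I)$. Then $v$ is adjacent to $b^*$ in $H'$.

- If $x\in X_B$, then $d(b^*,x)\le d(u,x)=d(v,x)-1$. Apply the induction hypothesis to $b^*$.
- If $x\notin X_B$, then $x\in X_A$ and $u$ is not best for $x$. Hence $d(a^*,x)\le d(v,x)-2$. Use the walk $v,b^*,a^*$ and apply the induction hypothesis to $a^*$.

This contradicts the minimality of the number of runs. ∎

*Proof of Proposition 4.2.* Apply Proposition 5.1. If the space is a disk, regard it as part of a sphere. In $H_0$, contract a spanning tree of each component of $G_0-S$. Keep all vertices, including those of $S$, but only the edges that are links. This gives a loopless plane multigraph with a bounded number $\nu$ of vertices.

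Group its edges into *bundles*: maximal sequences in which any two consecutive edges bound a face that is an open disk of length two. A cyclic sequence is broken at an arbitrary place. If we keep one edge per bundle, no such face remains, so Euler's formula gives at most $3\nu$ bundles.

A face between consecutive links contains no vertex. The only edges of $H_0$ inside it therefore have both endpoints in the same component, and they do not separate the two links. Hence each bundle is crossed by an arc as in Lemma 6.1. These arcs can be chosen pairwise disjoint and within the original space.

Cut the arcs at the slot edges, which we leave untouched. A bounded number of arcs remains. Apply Lemma 6.1 to them one after the other. Links are not edges of $G$, so the resulting graph $H_1$ contains $G_0$ and the slots. Moreover, $H_1\preceq_X H_0$, and a bounded number of vertices covers the links of $H_1$. Extend $H_1$ by Proposition 5.1(2), and add the vertices of the slots to the cover. ∎

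## 7 Replacing one side of a separation

We now use the finite-index method of Fellows and Langston [14]. Fix $\Sigma$, $D$, and $b$. A ***piece*** is a graph in which some vertices, forming its *boundary*, carry distinct labels from $\{1,\dots,b\}$. For graphs with the same set of labels, $G_1\oplus G_2$ denotes their gluing along equal labels, with parallel edges merged.

**Proposition 7.1.** *One can compute for every piece a **signature**, taking a number of values bounded by a computable function of $g$, $D$, and $b$, with the following property. If $G_1$ and $G_1'$ have the same signature, then they have the same labels, and for every $G_2$ the graph $G_1\oplus G_2$ has a solution if and only if $G_1'\oplus G_2$ has one.*

*Proof.* Let $\eta=\eta(g,D,b)$, and let $\rho$ be the quantifier rank of the sentence in (F4). An *expansion* of $G_1$ is a simple labelled graph obtained in three steps:

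1. give distinct labels from $\{b+1,\dots,b+\eta\}$, called *own* labels, to some unlabelled vertices;
2. add new vertices carrying other distinct labels from this range, called *foreign* labels;
3. add any set of edges.

The *summary* of an expansion consists of its own labels, its foreign labels, and its type of rank $\rho$. The signature of $G_1$ consists of its boundary labels and the set of summaries of its expansions. A piece has finitely many expansions. By (F5), signatures are computable and their number has a computable bound.

Suppose that $G_1\oplus G_2$ has a solution, and let $S$ be the common boundary. By Proposition 4.1, there is a solution $H$ and a set $Y$ of at most $\eta$ vertices, disjoint from $S$, that covers all edges between $V(G_1)\setminus S$ and $V(G_2)\setminus S$. Label $Y$ with labels from $\{b+1,\dots,b+\eta\}$, and put $H_i=H[V(G_i)\cup Y]$. Then $H=H_1\oplus H_2$, and $H_1$ is an expansion of $G_1$.

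Let $H_1'$ be an expansion of $G_1'$ with the same summary. By (F4) and (F5), the graph $H_1'\oplus H_2$ embeds in $\Sigma$ and has diameter at most $D$. In this gluing, the foreign vertices of $H_1'$ are identified with vertices of $G_2$. The vertices of $H_2$ outside $G_2$ are identified with the vertices of $G_1'$ that carry own labels. Hence $H_1'\oplus H_2$ contains $G_1'\oplus G_2$ as a spanning subgraph, and is a solution for it. The converse is symmetric. ∎

## 8 Proof of Theorems 1.1 and 1.2

We begin with the algorithm.

*Proof of Theorem 1.2.* Let $b=(2g+3)D+1$. Bodlaender's algorithm [3] runs in linear time for fixed $b$. It either finds that the treewidth is at least $b$, in which case we reject by (F1), or returns a tree decomposition with bags of size at most $b$. We make this decomposition rooted and binary, with $O(n)$ nodes.

We process the nodes bottom-up and maintain a table with at most one piece per signature. At a node, consider the part of the current graph formed by its bag and everything below it. This is a piece, whose boundary is the intersection with the parent bag. Compute its signature. If the table has a piece with this signature, substitute that piece; otherwise, store the current piece. By Proposition 7.1, no substitution changes the answer.

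Each piece considered consists of one bag and at most two stored pieces. So the $j$th stored piece has at most $(2^j-1)b$ vertices. The number of signatures is bounded, so all pieces have size bounded by a computable function of $g$ and $D$, and so does the time spent at each node. At the root, the whole graph has bounded size, and we decide by brute force.

To find a solution, examine each non-edge once, and add it if the instance stays positive. This takes $O(n^2)$ tests. The final graph is positive, and no edge can be added to it without making it negative. It is therefore its own solution. ∎

We finish with the hardness result.

*Proof of Theorem 1.1.* Membership in NP is clear. We reduce from 3-SAT. Let the formula have variables $x_1,\dots,x_\nu$ and clauses $c_1,\dots,c_\mu$, each with three literals. Put
$$a=2\nu,\qquad b=3\mu,\qquad L=2(a+b)+1,\qquad T=(a+b)(L+2),\qquad \Lambda=21T.$$

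*Step 1: a weighted plane graph.* Take a grid with $a$ rows, one per literal, and $b$ columns, one per occurrence of a literal in a clause. The two rows of a variable are consecutive, as are the three columns of a clause.

At each grid position, put a *cell*: a 4-cycle of unit edges, with a top, a right, a bottom, and a left vertex. Join the facing vertices of neighboring cells by edges of length $L$. In the column of an occurrence of a literal $\ell$, the cell in the row of $\neg\ell$ is called a *switch*. Each column thus has exactly one switch. Let $s_i$ be the number of switches in row $i$.

Add the *terminals*: a vertex $N$ above the grid, a vertex $W$ to its left, the clauses below it, and the variables to its right. Connect them as follows.

- Join $N$ to the top of each column, and $W$ to the left end of each row, by edges of length $10T$.
- Join the bottom of each column to its clause by an edge of length $11T+1-(a-1)L-2a$.
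- Join the right end of row $i$ to its variable by an edge of length $11T+s_i-(b-1)L-2b$.
- Add the paths $x_1\cdots x_\nu$ and $c_1\cdots c_\mu$, with edges of length $L$.
- Add the *corner edges* $Nx_1$, $x_\nu c_\mu$, $c_1W$, and $WN$, of length $15T$.

The resulting plane graph $\Gamma$ is 2-connected. A *setting* adds to each switch one diagonal of unit length, either vertical or horizontal.

*Step 2: distances between terminals.* Fix a setting. Apart from the pairs $(N,c_j)$ and $(W,x_i)$, any two terminals are within distance $15T+(\nu+\mu)L\le\Lambda$, using the two paths and at most one corner edge.

Call an edge *long* if its length is at least $10T$. All edges between a terminal and the grid are long. A path of length at most $\Lambda$ from $N$ to $c_j$ needs two long edges and cannot afford three. It cannot use a corner edge, since $15T+10T>\Lambda$. So it goes from $N$ into the grid, and from the grid to a clause.

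Its two long edges have total length $\Lambda+1-(a-1)L-2a$, and it needs $a-1$ edges of length $L$ to descend the grid. One more edge of length $L>2a$ would exceed $\Lambda$. Hence it follows a column of $c_j$. Each cell of this column costs at least 2, except a vertical switch, which costs 1. Therefore $d(N,c_j)\le\Lambda$ if and only if some column of $c_j$ has a vertical switch.

The same argument, with $L>2b$, shows that a path of length at most $\Lambda$ from $W$ to $x_i$ follows a row of $x_i$. The shortest traversal of row $r$ has length $\Lambda+s_r$ minus the number of horizontal switches in that row. Therefore $d(W,x_i)\le\Lambda$ if and only if some row of $x_i$ has only horizontal switches.

Given a satisfying assignment, make the switches horizontal in the rows of true literals, and vertical elsewhere. All these conditions then hold. Conversely, suppose that they hold. For each variable, choose a row with only horizontal switches, and make its literal true. Each clause contains a literal $\ell$ whose switch is vertical. The row of $\neg\ell$ was then not chosen, so $\ell$ is true.

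Thus the formula is satisfiable if and only if some setting puts all terminals within distance $\Lambda$ of each other.

*Step 3: removing lengths and other choices.* Subdivide the edges of $\Gamma$ into unit edges. Consider a face that is not a switch, with boundary vertices $v_{0,j}$ for $j\in\mathbb Z_k$. Insert $k$ nested cycles $(v_{i,j})_{j\in\mathbb Z_k}$, for $1\le i\le k$, with the edges $v_{i,j}v_{i+1,j}$ and $v_{i,j}v_{i+1,j+1}$ for $0\le i<k$. Join the last cycle to a central vertex.

This triangulates the face and creates no shortcut between its boundary vertices. Indeed, a path through the center has length more than $k$, and any other path projects, by $v_{i,j}\mapsto v_{0,j}$, to a boundary walk that is no longer.

For each terminal $t$, choose a triangular face $tpq$ with $p,q$ among the inserted vertices. Insert a vertex $y$ adjacent to $t,p,q$, and then a vertex $z$ adjacent to $t,p,y$. Call the face $tyz$ the *base* of $t$. Every path from $y$ or $z$ to the outside passes through $t$ or a neighbor of $t$ on the triangle $tpq$. So neither $y$ nor $z$ is closer than $t$ to any outside vertex. It follows that the bases of two terminals $t,t'$ are at distance exactly $d(t,t')$.

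Let $h$ be the current number of vertices. In each base, build a *tower* of $h$ nested triangles, joined by the same pattern as above and without a center. Let $G$ be the resulting graph, and put $D=2h+\Lambda$. The construction takes polynomial time.

*Step 4: equivalence.* The graph $G$ is simple. Its faces are triangles and switches, and the switches are disjoint induced 4-cycles. Any two faces thus meet in at most a vertex or an edge. So $G$ is 3-connected and has a unique embedding [19]. Its maximal planar supergraphs on the same vertex set are therefore exactly those given by the settings.

Fix a setting. The distances between terminals are those of Step 2, since filling a triangular face creates no shortcut. Every vertex of the tower of $t$ is within distance $h$ of $t$, and the innermost triangle is at distance $h$ from the base. Hence the largest distance between the towers of $t$ and $t'$ is $2h+d(t,t')$. Every other pair of vertices is at distance at most $2h$.

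Thus the diameter is at most $D$ if and only if all terminals are within distance $\Lambda$ of each other. By Step 2, $G$ has a solution if and only if the formula is satisfiable. ∎
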